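\documentclass{amsart}
\usepackage{amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\rd{\mathrm{d}}
\def\ri{\mathrm{i}}
\def\rz{\mathbb{R}}
\def\cz{\mathbb{C}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\gH{\mathfrak{H}}
\def\one{\mathbf{1}}
\def\eTF{e_{\mathrm{TF}}}
\def\low{\mathrm{low}}
\def\high{\mathrm{high}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Heavy Atoms at Arbitrary Coupling]{Thomas-Fermi Theory and the Scott
Conjectures for Heavy Atoms: Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic ground state energy of neutral atoms in the Furry
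picture as $Z\to\infty$ without any relation between $Z$ and the velocity of
light $c$. In particular $c$ may be fixed. We prove the Scott correction for
$Z\ll c^{3/2}$, far beyond the critical charge $Z=c$, and the strong Scott
conjecture in local trace norm for every value of $Z/c$.
\end{abstract}

\maketitle

\section{Introduction}

Large atoms are among the few many-electron systems whose ground states can be
described starting from the Hamiltonian. Lieb and Simon \cite{LS} proved that
the Schr\"odinger energy of a neutral atom is asymptotic to the Thomas-Fermi
energy $\eTF Z^{7/3}$. The next term, $Z^2/2$, comes from the innermost
electrons. It was proposed by Scott \cite{Sc} and established by Hughes
\cite{Hu} and by Siedentop and Weikard \cite{SW1,SW2}. That these electrons have
the hydrogenic density is the strong Scott conjecture of Lieb \cite{L1}, proven
by Iantchenko et al \cite{ILS}.

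The innermost electrons move with velocities of order $Z$ in atomic units, so
relativity matters when $Z$ is large. Vallarta and Rosen \cite{VR} wrote down a
relativistic Thomas-Fermi theory in 1932, but its density is not integrable near
a point nucleus (see Jensen \cite{Je}). Schwinger \cite{Sch} predicted that
relativity enters first through the Scott term.

The mathematical theory has followed Schwinger. The leading energy is unchanged
for the operators of Chandrasekhar (S{\o}rensen \cite{So}) and of Brown and
Ravenhall (Cassanas and Siedentop \cite{CS}). Their Scott terms were found by
Solovej et al \cite{SSS} and Frank et al \cite{FSW1,FSW2}. Handrek and Siedentop
\cite{HS} treated the more accurate no-pair operator in the Furry picture, and
Fournais et al \cite{FLT} treated Dirac-Fock theory. The strong Scott conjecture
was proven for the Chandrasekhar operator by Frank et al \cite{FMSS} and in the
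Furry picture by Merz and Siedentop \cite{MS}, whose paper is our starting
point. Sharp bounds on the limiting densities are due to Frank and Merz
\cite{FM}. See \cite{FMS} for a review.

All these theorems require that $\gamma=Z/c$ does not exceed a critical
constant, which is at most one. This has two consequences. First, $c$ has to
tend to infinity at least as fast as $Z$. Second, superheavy atoms with $Z>137$
are excluded, although their Dirac operators are well defined. One either gives
the nucleus its finite size (see Zel'dovich and Popov \cite{ZP}) or chooses a
self-adjoint extension (Case \cite{Ca}, Voronov et al \cite{VGT}). What is lost
at $\gamma=1$ is the control of the kinetic energy by the Dirac operator,
uniformly in the nuclear radius.

In this paper we remove the restriction on $\gamma$ in the Furry picture. We
find four regimes:
\[
E(Z,c)\approx
\begin{cases}
\eTF Z^{7/3}+(\frac12-s)Z^2, & Z=O(c),\\[2pt]
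\eTF Z^{7/3}-\frac{32}{9\pi}Z^3/c, & c\ll Z\ll c^{3/2},\\[2pt]
Zc^2\,e(c^3/Z^2), & Z\sim c^{3/2},\\[2pt]
-Zc^2, & Z\gg c^{3/2}.
\end{cases}
\]
Here $s$ is a one-particle spectral shift, and $e$ is the infimum of a
relativistic Thomas-Fermi functional which is bounded from below for a point
nucleus. Thus ordinary Thomas-Fermi theory remains valid well beyond the
critical charge. It breaks down only on the scale $Z\sim c^{3/2}$.

\section{Definitions \& main results}

We set
\[
\alpha:=1/c,\qquad \gamma:=Z/c,\qquad \tau:=Z/\gamma^3=c^3/Z^2 .
\]
The ground state energy $E(Z,c)$ will be given in atomic units. Everywhere else
lengths are measured in units of $1/c$ and energies in units of $c^2$.

A \emph{nucleus} is a rotation invariant probability measure $\nu$ supported in
$\{|x|\le R\}$ which is either $\delta_0$ or has a bounded potential. Put
\[
U:=\gamma\,\nu*|\cdot|^{-1},\qquad V:=\gamma/r,\qquad r=|x| .
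\]
By Newton's theorem $rU(r)$ is concave and nondecreasing, $0<U\le V$, and $U=V$
for $r\ge R$. We assume throughout that
\begin{equation}\label{radius}
R\le B\gamma
\end{equation}
with a fixed $B\geq1$. Real nuclei have $R/\gamma\approx0.6\,Z^{-2/3}$.

The Dirac operator $D:=\bm\alpha\cdot\bm p+\beta-U$ in $L^2(\rz^3:\cz^4)$ is a
direct sum of radial operators $d_\kappa$, $\kappa\in\mathbb Z\setminus\{0\}$,
each occurring $2|\kappa|$ times (Appendix \ref{a:waves}). If $U$ is bounded,
$D$ is self-adjoint on $H^1$. For a point nucleus and $|\kappa|>\gamma$ we take
the distinguished realization of $d_\kappa$, whose domain consists of functions
vanishing at $r=0$. For $|\kappa|\le\gamma$ we allow \emph{any} self-adjoint
realization of $d_\kappa$.

The electron space consists of everything above the Dirac sea:
\[
\Lambda:=\one_{(-1,\infty)}(D),\qquad \gH:=\Lambda L^2(\rz^3:\cz^4),\qquad h:=D-1 .
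\]
For normalized $\psi\in\bigwedge^Z\gH$ let
\[
\cE[\psi]:=\sum_{j=1}^Z(\psi,h_j\psi)
+\alpha\sum_{i<j}(\psi,|x_i-x_j|^{-1}\psi)\in[-2Z,\infty],
\qquad E(Z,c):=c^2\inf_\psi\cE[\psi].
\]
For a point nucleus with $\gamma<1$ this is the Furry energy of \cite{HS,MS}. We
write $\Gamma_\psi$ for the one-particle density matrix of $\psi$, $\rho_\psi$
for its density, and
$\cD[\rho]:=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}\rd x\,\rd y$.

All limits are taken along arbitrary sequences of $Z$, $c$, nuclei, and
realizations which obey the stated conditions. They are therefore uniform.

To define the Thomas-Fermi functional, let
\[
\lambda_\pm(y,p):=\pm\sqrt{1+p^2}-|y|^{-1},\qquad
\Omega:=\{\lambda_+>-1\}\subset\rz^3\times\rz^3 .
\]
For $\tau>0$ let $\cM_\tau$ be the set of functions $m$ with
$0\le m\le2(2\pi)^{-3}\tau^{-1}\one_\Omega$ and $\iint m\le1$. With
$\rho_m:=\int m\,\rd p$ we set
\[
\cF(m):=\iint(\lambda_+-1)\,m+\cD[\rho_m],\qquad e(\tau):=\inf_{\cM_\tau}\cF .
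\]
Note that
$\cF((1-t)m'+tm)=(1-t)\cF(m')+t\cF(m)-t(1-t)\cD[\rho_m-\rho_{m'}]$. Hence the
densities of minimizing sequences have a common limit $\rho^\tau$ in the norm
$\cD^{1/2}$, and
\begin{equation}\label{convex}
\cF(m)\ge e(\tau)+\cD[\rho_m-\rho^\tau],\qquad m\in\cM_\tau .
\end{equation}
We put $e(0):=-1$ and let $\rho^0$ be the uniform probability measure on the
sphere $|y|=\frac12$.

\begin{theorem}[Thomas-Fermi theory for arbitrary $c$]\label{t:TF}
The function $e$ is continuous and negative on $[0,\infty)$, and
$\tau^{2/3}e(\tau)\to\eTF$ as $\tau\to\infty$. If $Z\to\infty$ and
$R/\gamma\to0$, with no condition on $c$, then
\[
\frac{E(Z,c)}{Zc^2\,e(c^3/Z^2)}\to1 .
\]
If, moreover, $\tau\to\tau_0\in[0,\infty)$ and $\cE[\psi]\le\inf\cE+o(Z)$, then
$Z^{-1}\gamma^3\rho_\psi(\gamma\,\cdot)\to\rho^{\tau_0}$ as distributions.
\end{theorem}

In particular $E(Z,c)/Z\to-c^2$ when $c$ is fixed.

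For the next order, let $\lambda_{\kappa,j}$ be the eigenvalues of $d_\kappa$ in
$(-1,1)$ and let $\ell_\kappa$ be the orbital angular momentum. Define
\[
t^D_\kappa:=\sum_j(1-\lambda_{\kappa,j}),\qquad
t^S_\kappa:=\sum_{n>\ell_\kappa}\frac{\gamma^2}{2n^2},\qquad
s:=\gamma^{-2}\sum_\kappa2|\kappa|\,(t^D_\kappa-t^S_\kappa).
\]

\begin{theorem}[Scott correction]\label{t:Scott}
The series for $s$ converges absolutely, and $|s|\le A\gamma$ with $A$ depending
only on $B$. If $Z\to\infty$ and $Z/c^{3/2}\to0$, then
\begin{equation}\label{Scott}
E(Z,c)=\eTF Z^{7/3}+\left(\tfrac12-s\right)Z^2+o\big((1+\gamma)Z^2\big).
\end{equation}
If $\gamma\to\infty$ and $R/\gamma\to0$, then $s/\gamma\to32/(9\pi)$.
\end{theorem}

\begin{theorem}[Convergence of the density matrix]\label{t:strong}
Let $Z\to\infty$ with $1/B\le\gamma\le B$, and let $c^2\cE[\psi]\le
E(Z,c)+o(Z^2)$. Write $P:=\one_{(-1,1)}(D)$, and $\one_\varrho$ for the indicator
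function of $\{|x|<\varrho\}$. Then, for every $\varrho>0$,
\[
\tr\big|\one_\varrho(\Gamma_\psi-P)\one_\varrho\big|\to0 .
\]
In particular, if $D$ is fixed, $\rho_\psi$ converges in
$L^1_{\mathrm{loc}}(\rz^3)$ to the density of $P$.
\end{theorem}

Beyond the critical charge the Scott term depends on the nuclear radius, however
small it is.

\begin{theorem}[Oscillation of the Scott coefficient]\label{t:osc}
Fix $\gamma>1$, $a>0$, and a nucleus in the unit ball with bounded potential.
For each $Z$ dilate it to radius $R=Z^{-a}$. Then the limit points of
$(E(Z,c)-\eTF Z^{7/3})/Z^2$ fill an interval of length at least $4/\gamma^2$.
\end{theorem}

We add some comments.

(1) For a point nucleus and fixed $\gamma<1$, \eqref{Scott} is the theorem of
Handrek and Siedentop \cite{HS}, who also give a power saving in the remainder.
In the same case Merz and Siedentop \cite{MS} prove convergence of the ground
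state density against radial test functions. These may have Coulomb
singularities and unbounded support, which Theorem \ref{t:strong} does not
cover. On the other hand, Theorem \ref{t:strong} gives norm convergence of the
whole density matrix. Neither result is used below.

(2) The condition $Z=o(c^{3/2})$ cannot be relaxed to $Z=O(c^{3/2})$. For small
fixed $\tau$ the right side of \eqref{Scott} lies below the trivial bound
$-2Zc^2$.

(3) Our theorems concern the no-pair Coulomb Hamiltonian, not quantum
electrodynamics. Levels which have dived into the sea are unavailable, and their
charge is not counted. If one prefers to subtract their number from the number
of electrons, the proof of \eqref{Scott} is unchanged as long as it is
$o((1+\gamma)Z^{2/3})$. For $Z\gtrsim c^{3/2}$ the vacuum charge is expected to
screen the nucleus to leading order (M\"uller and Rafelski \cite{MR}, Migdal et
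al \cite{MPV}). There Theorem \ref{t:TF} describes the Furry model and not real
atoms. We do not derive the theory of \cite{MR,MPV}.

(4) As in \cite{FSW1,FSW2,HS}, we compare with the Schr\"odinger atom channel by
channel and use the non-relativistic Scott theorem. Two estimates replace the
assumption $\gamma<1$. Lemma \ref{l:point} bounds radial spinors for all
couplings, nuclei, and realizations, using the monotonicity of $rU(r)$. Lemma
\ref{l:comp} compares the channels $|\kappa|\gg\gamma$ uniformly in the
screening potential. By convex duality this transfers the mean field energy from
one model to the other, so no trial state with a prescribed density is needed.

The letter $A$ denotes constants which depend at most on $B$ and on their
subscripts. They may change from line to line.

\section{The radial Dirac operator at arbitrary coupling}

We fix $\kappa$ and write $u=(f,k)$ for radial spinors. With
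$b:=\frac{\rd}{\rd r}-\frac\kappa r$,
\[
d:=d_\kappa=T+\sigma_3-U,\qquad T:=\begin{pmatrix}0&b^*\\ b&0\end{pmatrix}.
\]
Put $\varepsilon:=\gamma/|\kappa|$. On $H^1_0(\rz_+)$ Hardy's inequality reads
\begin{equation}\label{Hardy}
\|Vf\|\le2\varepsilon\|bf\|,\qquad\|Vk\|\le2\varepsilon\|b^*k\| .
\end{equation}

\subsection{A pointwise bound}

\begin{lemma}\label{l:point}
Let $L\ge|\kappa|+\gamma$, $I=(r_-,r_+)$, and $\Theta(r):=1+L\log(r_+/r)$. Let
$u\in\dom d$ vanish at $r_+$, and also at $r_-$ if $r_->0$. With
$w:=(d-\sigma_3)u$ we have for $r\in I$
\[
|u(r)|\le A\Big(\Theta(r)\int_I|w|+\Theta(r)^{1/2}\int_I\Theta^{1/2}|w|\Big).
\]
\end{lemma}

\begin{proof}
Put $(\xi,\zeta):=(f-k,f+k)/\sqrt2$ if $\kappa>0$, and
$(\xi,\zeta):=(f+k,k-f)/\sqrt2$ if $\kappa<0$. The equation $(T-U)u=w$ becomes
\[
\xi'=a_+\zeta+F_1,\qquad\zeta'=a_-\xi+F_2,\qquad
a_\pm:=\frac{|\kappa|\pm rU}r,\qquad|F|=|w| .
\]
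Here $|a_\pm|\le L/r$. Since $rU$ is nondecreasing, there is $r_*\in[r_-,r_+]$
with $a_->0$ on $(r_-,r_*)$ and $a_-\le0$ on $(r_*,r_+)$. Let $W:=\int_I|w|$.

On $(r_*,r_+)$ the ratio $a:=-a_-/a_+\in[0,1)$ is nondecreasing. Therefore
$H:=|\zeta|^2+a|\xi|^2$ obeys
\[
H'=a'|\xi|^2+2\re(\bar\zeta F_2+a\bar\xi F_1)\ge-2\sqrt H\,|w| .
\]
As $H(r_+)=0$, we get $|\zeta|\le W$ and then $|\xi(r)|\le\Theta(r)W$.

If $(r_-,r_*)$ is not empty, then $u(r_-)=0$ also when $r_-=0$, because either
$U$ is bounded or $|\kappa|>\gamma$. Integrating $\re(\bar\xi\zeta)'$ gives
\[
J^2:=\int_{r_-}^{r_*}(a_+|\zeta|^2+a_-|\xi|^2)
\le\Theta(r_*)W^2+\int_{r_-}^{r_*}|u||w| .
\]
The differential equations and the Schwarz inequality give, for $r<r_*$,
\[
|u(r)|\le3\Theta(r_*)W+2\Theta(r)^{1/2}J .
\]
Inserting this in the previous line yields
$J\le2\Theta(r_*)^{1/2}W+2\int_I\Theta^{1/2}|w|$. Since
$\Theta(r_*)\le\Theta(r)$, the claim follows.
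\end{proof}

We will use two special cases. First, apply the lemma to $u$ times a smooth
cut-off, with $I=(0,2)$ if $r\le1$ and $I=(r-\frac12,r+\frac12)$ otherwise. This
gives for all $u\in\dom d$
\begin{equation}\label{sup}
|u(r)|^2\le AL^2\big(1+\log_+r^{-1}\big)^2\big(\|u\|^2+\|du\|^2\big).
\end{equation}
Second, let $L$ be an integer and put
\[
r_j:=j^3/L^2,\qquad I_j:=(r_j,r_{j+1})\quad(0\le j<L),\qquad
\omega(r):=\big(1+\log_+(r_1/r)\big)^2 .
\]
For $j\ge1$ we have $|I_j|\le7j^2/L^2$ and $\Theta\le4L/j$ on $I_j$. On $I_0$ we
have $\Theta\le L\sqrt\omega$. So, if $u$ vanishes at the positive end points of
$I_j$, then
\begin{equation}\label{grid}
|u(r)|^2\le A\,\omega(r)\int_{I_j}|w|^2,\qquad r\in I_j .
\end{equation}

Such bounds carry over to projections. Indeed, if $(u_i)$ is an orthonormal
basis of a subspace, then $\sum_i|u_i(r)|^2$ is at most twice the supremum of
$|u(r)|^2$ over its unit vectors.

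\subsection{Counting and localizing bound states}

For $0\le\eta\le\frac14$ consider
\[
q_\eta[u]:=\re\big((d+1)u,(d-1+\eta)u\big).
\]
This form is negative definite on the spectral subspace of $(-1,1-\eta)$. For
$u\in H^1_0$,
\[
q_\eta[u]=\|Tu\|^2+\re((\eta-2U)u,Tu)
+\int(2-U)(\eta-U)|f|^2+\int U(2-\eta+U)|k|^2 .
\]
We estimate $\eta(u,Tu)=2\eta\re(f,b^*k)\ge-\frac14\|Tu\|^2-4\eta^2\|f\|^2$.
Together with $2|(Uu,Tu)|\le\frac14\|Tu\|^2+4\|Uu\|^2$ this gives
\begin{equation}\label{qfar}
q_\eta[u]\ge\tfrac12\|Tu\|^2+\int(\eta-4U)|f|^2+\int U|k|^2
\qquad\text{if }\supp u\subset[4\gamma,\infty).
\end{equation}
If $\varepsilon\le\frac1{16}$, then $\dom d=H^1_0$, and we can use \eqref{Hardy}
instead:
\begin{equation}\label{qhigh}
q_\eta[u]\ge\tfrac12\|Tu\|^2+\eta\|f\|^2-6\varepsilon\|f\|\|Tu\|
\ge\tfrac14\|Tu\|^2+(\eta-36\varepsilon^2)\|f\|^2 .
\end{equation}
In that case $d$ has no spectrum in $(-1,1-36\varepsilon^2)$.

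\begin{lemma}\label{l:count}
Let $0<\eta\le\frac14$, let $L\ge|\kappa|+\gamma$ be an integer, and let
$\varrho\le L$. Then
\begin{align}
\tr\one_{(-1,1-\eta)}(d)&\le A\big(|\kappa|+\gamma\eta^{-1/2}\big),\label{count}\\
\textstyle\sum_j\min\{1-\lambda_{\kappa,j},\eta\}
&\le A\big(|\kappa|\eta+\gamma\eta^{1/2}\big),\label{tail}\\
\tr\big(\one_\varrho\one_{[-2,2]}(d)\one_\varrho\big)
&\le A\big(1+L^{2/3}\varrho^{1/3}\big).\label{local}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{count} put $L_0:=\lceil|\kappa|+4\gamma\rceil$. Use the points $r_j$
belonging to $L=M^3L_0$, where $M$ is a large integer, and let $J:=M^2L_0$. Then
$r_J=L_0$ and $\int_{I_j}\omega\le7M^{-2}$ for $j<J$.

Let $u$ vanish at $r_1,\dots,r_J$, and split it at $r_J$ into $u_<+u_>$. We fix
$M$ so large that \eqref{grid} implies $\|(d-\sigma_3)u_<\|\ge4\|u_<\|$. Then
$q_\eta[u_<]\ge0$. The operator $\frac12b^*b-4\gamma/r$ has the eigenvalues
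$-8\gamma^2/n^2$, at most $\gamma\sqrt{8/\eta}$ of which lie below $-\eta$. If
the upper component of $u_>$ is orthogonal to the corresponding eigenfunctions,
then $q_\eta[u_>]\ge0$ by \eqref{qfar}. So $q_\eta\ge0$ on a subspace of
codimension at most $2J+\gamma\sqrt{8/\eta}$, which proves \eqref{count}.
Integration in $\eta$ gives \eqref{tail}.

For \eqref{local} return to the given $L$ and let $r_J$ be the first point with
$r_J\ge\varrho$, so that $J\le1+(L^2\varrho)^{1/3}$. In the spectral subspace,
the functions vanishing at $r_1,\dots,r_J$ have codimension at most $2J$. By
\eqref{grid} they contribute at most $A\int_0^\varrho\omega\le A(1+\varrho)$ to
the trace.
\end{proof}

\begin{lemma}\label{l:decay}
Let $\gamma\ge1$, $R\le\gamma$, and $0<\eta\le\frac14$. A normalized
eigenfunction $u$ of $d$ with eigenvalue $\lambda\in(-1,1-\eta)$ obeys
$\int_{20\gamma/\eta}^\infty|u|^2\le\mathrm e^{-\gamma}$.
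\end{lemma}

\begin{proof}
Let $r_0:=5\gamma/\eta$ and $\chi:=\mathrm e^\Phi-1$ with
$\Phi:=\min\{(\sqrt{\gamma r}-\sqrt{\gamma r_0})_+,M\}$. Since
$(d-\lambda)\chi u=\chi'\cdot(-k,f)$, we have
\[
q_\eta[\chi u]=\|\chi'u\|^2+(\lambda+1)(\lambda-1+\eta)\|\chi u\|^2
\le\|\chi'u\|^2 .
\]
On $[r_0,\infty)$ we have $U=\gamma/r\le\eta/5$ and
$\chi'^2\le\frac12U(\chi^2+1)$. By \eqref{qfar},
$q_\eta[\chi u]\ge\int U\chi^2|u|^2$. Hence $\int U\chi^2|u|^2\le1$, and we let
$M\to\infty$. For $r\ge4r_0$ we have
$\Phi\ge t:=\frac12\sqrt{\gamma r}\ge4\gamma$, and therefore
$U\chi^2\ge\gamma^2(\mathrm e^t-1)^2/(4t^2)\ge\mathrm e^t/4\ge\mathrm e^\gamma$.
\end{proof}

\section{Comparison with the Schr\"odinger operator for large angular momenta}

We stay in one channel and write $h=d-1$. Let $F(\varphi)$ be the compression of
$h+\varphi$ to the range of $\Lambda$, and put
$S(\varphi):=\frac12b^*b-V+\varphi$. For $n\le\infty$, let $\Sigma_n(\cdot)$ be
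the sum of the negative parts of the lowest $n$ min-max values.

\begin{lemma}\label{l:comp}
There is $\varepsilon_0>0$, depending only on $B$, with the following property.
If $\varepsilon\le\varepsilon_0$, $|\varphi|,|\tilde\varphi|\le BV$, and
$|\varphi-\tilde\varphi|\le BV^2$, then for all $n$
\[
\big|\Sigma_n(F(\varphi))-\Sigma_n(S(\tilde\varphi))\big|\le A\gamma^4|\kappa|^{-3}.
\]
\end{lemma}

\begin{proof}
Write $F:=F(\varphi)$, $S:=S(\tilde\varphi)$, and $\cN:=\|bf\|^2+(f,Vf)$. For
$|t|\le\frac14$ let $S_t$ be the operator of the form $(f,Sf)+t\cN$. The symbol
$\lesssim$ hides constants depending only on $B$.

\emph{Step 1: a lower bound on $F$.} By \eqref{qhigh} with $\eta=0$,
\begin{equation}\label{Tu}
\|Tu\|^2\le4\big(\|hu\|^2+2(u,hu)+36\varepsilon^2\|u\|^2\big).
\end{equation}
With \eqref{Hardy} this shows that $F$ is self-adjoint on $\Lambda H^1_0$. On
the range of $\Lambda$ we have $h':=h+36\varepsilon^2\ge0$ and
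$(\Lambda V\Lambda)^2\le16\varepsilon^2(h'^2+2h')$. Operator monotonicity of the
square root gives $\Lambda V\Lambda\le4\varepsilon(h'+\sqrt{2h'})$. Hence
$F\ge-A\varepsilon^2$ if $\varepsilon_0$ is small.

\emph{Step 2: the two forms.} Let $u=(f,k)\in H^1_0$, $x:=\|hu\|$, and
$Y:=x^2+\varepsilon^2\cN$. The components of $hu$ are $b^*k-Uf$ and
$bf-(2+U)k$. Using \eqref{Hardy} we obtain successively
\[
\|k\|\le\|bf\|+x,\quad \|b^*k\|^2\lesssim Y,\quad
\|Vk\|^2\lesssim\varepsilon^2Y,\quad (k,Vk)\lesssim Y,\quad
\|bf-2k\|^2\lesssim Y .
\]
As in the min-max theory of Dolbeault et al \cite{DES}, we complete the square
in $k$:
\[
(u,(h+\varphi)u)=\tfrac12\|bf\|^2-\tfrac12\|bf-2k\|^2+(u,(\varphi-U)u).
\]
By \eqref{radius}, $0\le V-U\le\gamma R/r^2\le BV^2$. Moreover
$\|Vf\|^2\lesssim\varepsilon^2\cN$. Thus
\begin{equation}\label{forms}
\big|(u,(h+\varphi)u)-(f,Sf)\big|\lesssim x^2+\varepsilon^2\cN,\qquad
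\|\varphi u\|^2\lesssim\varepsilon^2(\cN+x^2).
\end{equation}

\emph{Step 3: from Dirac to Schr\"odinger.} Let $u$ lie in the negative spectral
subspace of $F$. By Step 1 and \eqref{forms},
\[
\|Fu\|^2\lesssim\varepsilon^2|(u,Fu)|\lesssim\varepsilon^2(\cN+x^2).
\]
Since $hu=Fu-\Lambda\varphi u$, we get $x^2\lesssim\varepsilon^2(\cN+x^2)$, and
so $x^2\lesssim\varepsilon^2\cN$. In particular $u\mapsto f$ is injective. By
\eqref{forms}, $(f,S_{-t}f)\le(u,Fu)$ with $t=A\varepsilon^2$. As
$\|f\|\le\|u\|$, the min-max principle gives $\Sigma_n(F)\le\Sigma_n(S_{-t})$.

\emph{Step 4: from Schr\"odinger to Dirac.} Let $f$ lie in the negative spectral
subspace of $S_t$. All constants in this step are independent of $t$. From
\eqref{Hardy} we get $S_t\ge-A\varepsilon^2$ and
$\|bf\|\lesssim\varepsilon\|f\|$. Therefore $\|S_tf\|^2\lesssim\varepsilon^2\cN$
and $\|b^*bf\|^2\lesssim\varepsilon^2\cN$.

The spinor $v:=(f,bf/2)\in H^1_0$ thus obeys $\|hv\|^2\lesssim\varepsilon^2\cN$.
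Put $v_-:=(1-\Lambda)v$. Since $h\le-2$ on the range of $1-\Lambda$, \eqref{Tu}
shows that $\|v_-\|$, $\|hv_-\|$, and $\|\varphi v_-\|$ are all
$\lesssim\varepsilon\cN^{1/2}$. By \eqref{forms},
\begin{align*}
(\Lambda v,F\Lambda v)&=(v,(h+\varphi)v)-(v_-,hv_-)-2\re(\varphi v,v_-)
+(v_-,\varphi v_-)\\
&\le(f,Sf)+A\varepsilon^2\cN .
\end{align*}
Also $\|\Lambda v\|^2\le(1+A\varepsilon^2)\|f\|^2$. Choosing $t=A\varepsilon^2$,
we obtain $\Sigma_n(S_t)\le(1+A\varepsilon^2)\Sigma_n(F)$.

\emph{Step 5.} The function $t\mapsto\Sigma_n(S_t)$ is convex on
$[-\frac14,\frac14]$. By Balmer's formula it takes values in
$[0,A\gamma^2/|\kappa|]$. So it has Lipschitz constant $A\gamma^2/|\kappa|$ on
$[-\frac18,\frac18]$, and Steps 3 and 4 give the claim.
\end{proof}

\section{Proof of the Scott conjectures}

Fix a large $K$. We call a channel \emph{low} if $|\kappa|\le K\gamma$, and
\emph{high} otherwise. Since
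\begin{equation}\label{sumhigh}
\sum\nolimits_{\high}2|\kappa|\cdot\gamma^4|\kappa|^{-3}\le A\gamma^3/K ,
\end{equation}
Lemma \ref{l:comp} shows that the high channels contribute at most
$A\gamma^3/K$ to $\gamma^2s$, absolutely. By Lemma \ref{l:count},
$t^D_\kappa\le A(|\kappa|+\gamma)$, and clearly
$t^S_\kappa\le A\gamma^2/|\kappa|$. This proves the first sentence of Theorem
\ref{t:Scott}.

\subsection{The energy}

Let $Z,\tau\to\infty$. We treat the Dirac model ($X=D$) and the Schr\"odinger
model ($X=S$) in parallel. Let $h_D:=h$ in $\gH$ and $h_S:=\bm p^2/2-V$ in
$L^2(\rz^3:\cz^2)$. Let $E_X$ be the $Z$-electron energies in our units, and put
$t_X:=\sum_\low2|\kappa|t^X_\kappa$. The non-relativistic Scott theorem
\cite{Hu,SW1,SW2} states
\begin{equation}\label{NR}
c^2E_S=\eTF Z^{7/3}+\tfrac12Z^2+o(Z^2).
\end{equation}

\subsubsection*{The mean field energy of the high channels}
Let $\cC_X$ be the convex set of finite rank operators
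$\Gamma=\bigoplus_\high\Gamma_\kappa\otimes\one_{2|\kappa|}$ with range in
$\dom h_X$, $0\le\Gamma\le1$, and $\tr\Gamma\le Z$. Their densities are radial.
Put
\[
\cR_X:=\inf_{\cC_X}\big(\tr h_X\Gamma+\alpha\cD[\rho_\Gamma]\big),\qquad
\Sigma^X(\varphi):=-\inf_{\cC_X}\tr(h_X+\varphi)\Gamma .
\]
So $-\Sigma^X(\varphi)$ is the sum of the lowest $Z$ negative eigenvalues in the
high channels. Let $\varphi,\tilde\varphi$ be as in Lemma \ref{l:comp}. Using the
optimal occupation numbers of one model in the other, we get
\begin{equation}\label{SigmaX}
|\Sigma^D(\varphi)-\Sigma^S(\tilde\varphi)|\le A\gamma^3/K .
\end{equation}
With Balmer's formula it follows that $\Sigma^X(\varphi)\le AE_0$, where
$E_0:=\gamma^2Z^{1/3}=\gamma^3\tau^{1/3}$. If $\Gamma\in\cC_X$ and
$\tr h_X\Gamma\le0$, Newton's theorem therefore gives
\begin{equation}\label{apriori}
2\alpha\cD[\rho_\Gamma]\le\tr V\Gamma\le\Sigma^X(-V)\le AE_0 .
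\end{equation}

For radial $\sigma\ge0$ with $\int\sigma\le Z$ put
$\varphi_\sigma:=\alpha\sigma*|\cdot|^{-1}$, so that $0\le\varphi_\sigma\le V$.
We claim
\begin{equation}\label{dual}
\cR_X=\sup_\sigma\big(-\Sigma^X(\varphi_\sigma)-\alpha\cD[\sigma]\big).
\end{equation}
The inequality ``$\ge$'' follows from $\cD[\rho_\Gamma-\sigma]\ge0$. Conversely,
let $\Gamma\in\cC_X$ have nonpositive energy within $\delta^2$ of $\cR_X$, and
put $\sigma:=\rho_\Gamma$. Let $\Gamma'\in\cC_X$ satisfy
$\tr(h_X+\varphi_\sigma)\Gamma'\le0$. Comparing $\Gamma$ with
$(1-\delta)\Gamma+\delta\Gamma'$ and using \eqref{apriori} gives
\[
\tr(h_X+\varphi_\sigma)\Gamma'\ge\tr(h_X+\varphi_\sigma)\Gamma-\delta(1+AE_0)
\ge\cR_X+\alpha\cD[\sigma]-\delta(1+AE_0).
\]
Letting $\delta\to0$ proves \eqref{dual}. From \eqref{SigmaX} and \eqref{dual},
\begin{equation}\label{RR}
|\cR_D-\cR_S|\le A\gamma^3/K .
\end{equation}

\subsubsection*{Lower bound}
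Take $\sigma$ as just constructed for $X=S$, so that it attains \eqref{dual} up
to $\alpha^2$. Let $\chi_l$ be the uniform probability measure on the sphere of
radius $l:=Z^{1/4}/\gamma$, and put $\varphi':=\varphi_\sigma*\chi_l$. Then
$0\le\varphi'\le\varphi_\sigma$.

By \eqref{apriori} and the Lieb-Thirring inequality \cite{LT}, every
$\Gamma\in\cC_S$ with $\tr h_S\Gamma\le0$ has
$\|\rho_\Gamma\|_{5/3}\le AE_0^{3/5}$. This includes $\sigma$. Since
$\||x|^{-1}\one_l\|_{5/4}=Al^{7/5}$, Young's inequality gives
\[
\Sigma^S(\varphi')-\Sigma^S(\varphi_\sigma)\le A\alpha\,l^{7/5}E_0^{6/5}
=A\gamma^2Z^{-1/4}.
\]
Now apply Onsager's inequality \eqref{Onsager}, whose error is
$\gamma/(2l)=\frac12\gamma^2Z^{-1/4}$. Drop $\varphi'$ in the low channels and
use \eqref{SigmaX} in the high ones. For every $Z$-electron state of model $X$
we obtain
\begin{equation}\label{lower}
\cE_X[\psi]\ge\tr_\low(h_X\Gamma_\psi)+\cR_S-A\gamma^3/K-A\gamma^2Z^{-1/4}.
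\end{equation}
Here $\tr_\low(h_X\Gamma_\psi)\ge-t_X$.

\subsubsection*{Upper bound}
The low channels can be filled at little electrostatic cost.

\begin{lemma}\label{l:fill}
For every $\delta>0$ there is a projection
$Q=\bigoplus_\low Q_\kappa\otimes\one_{2|\kappa|}$ in the one-particle space of
model $X$ with
\[
\tr h_XQ\le-t_X+\delta\gamma^3,\qquad\tr Q\le A_{K,\delta}\gamma^3,\qquad
\cD[\rho_Q]\le A_{K,\delta}\gamma^5 .
\]
\end{lemma}

\begin{proof}
We may assume $\gamma\ge1/K$, since otherwise there are no low channels.

For $X=S$ take the bound states in the low channels with principal quantum number
at most $M\gamma$, where $M\ge K$ is large. The omitted energy is at most
$AK^2\gamma^3/M$. Moreover $\tr Q\le A(M\gamma)^3$,
$\tr(|x|^{-1}Q)\le AM\gamma^2$, and $2\cD[\rho_Q]\le\tr Q\,\tr(|x|^{-1}Q)$.

For $X=D$ start from $\one_{(-1,1-\eta)}(d_\kappa)$. By \eqref{tail} we can fix
$\eta$, depending on $K$ and $\delta$, so that the omitted energy is at most
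$\delta\gamma^3/2$. The bound on the rank is \eqref{count}. If $\gamma$ is
bounded by a constant depending on $K$ and $\delta$, then \eqref{sup} and
\eqref{Newton} bound $\cD[\rho_Q]$, and we are done.

For larger $\gamma$ put $L:=\lceil(K+1)\gamma\rceil$ and
$J:=\lfloor\delta'L\rfloor$. In each channel keep only the functions vanishing
at $r_1,\dots,r_J$. Since $h\ge-2$ on $\gH$, this costs at most
$4J\sum_\low2|\kappa|$, which is below $\delta\gamma^3/2$ for a small
$\delta'=\delta'(K,\delta)$. We have $(\delta'/2)^3L\le r_J\le L$. By
\eqref{grid}, the mass of $\rho_Q$ in $\{|x|<r\}$ is at most
$A_K\gamma^2r\,\omega(r)$ for $r\le r_J$. It is always at most $\tr Q$. Hence
\eqref{Newton} gives
$\cD[\rho_Q]\le A_{K,\delta}(\gamma^4r_J+\gamma^6/r_J)$.
\end{proof}

Let $\Gamma\in\cC_X$ be an approximate minimizer for $\cR_X$, and insert
$Q+(1-Z^{-1}\tr Q)\Gamma$ in the variational principle \eqref{VP}. There are
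three errors: the self-repulsion of $Q$, its repulsion with $\Gamma$, and the
effect of the prefactor. By \eqref{apriori} and the Schwarz inequality for
$\cD$, they are bounded by $A_{K,\delta}$ times
\[
\alpha\gamma^5=\gamma^3\tau^{-1},\qquad
(\alpha\gamma^5E_0)^{1/2}=\gamma^3\tau^{-1/3},\qquad
\gamma^3E_0/Z=\gamma^3\tau^{-2/3}.
\]
As $\delta$ is arbitrary,
\begin{equation}\label{upper}
E_X\le\cR_X-t_X+o(\gamma^3).
\end{equation}

\begin{proof}[Proof of \eqref{Scott}]
By \eqref{RR}, \eqref{lower}, and \eqref{upper}, both $E_D+t_D$ and $E_S+t_S$
equal $\cR_S+O(\gamma^3/K)+o(\gamma^2+\gamma^3)$. Also
$t_D-t_S=\gamma^2s+O(\gamma^3/K)$. Since $K$ is arbitrary,
$E_D=E_S-\gamma^2s+o(\gamma^2+\gamma^3)$. Multiply by $c^2$ and use \eqref{NR}.
\end{proof}

The limit of $s/\gamma$ is computed in Section \ref{s:constant}.

\subsection{The density matrix}

We first show that no charge accumulates locally at the threshold.

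\begin{lemma}\label{l:threshold}
Fix $\kappa$ and $\varrho$. Then
$\tr(\one_\varrho\one_{[1-\eta,1+\eta]}(d_\kappa)\one_\varrho)\to0$ as
$\eta\to0$, uniformly in $\gamma\in[1/B,B]$, in the nucleus, and in the
realization.
\end{lemma}

\begin{proof}
Let $u_i$ be normalized with $\|(d^{(i)}-1)u_i\|\to0$ for admissible operators
$d^{(i)}$. By \eqref{sup} and dominated convergence it suffices to show that
$u_i\to0$ pointwise.

Pass to a subsequence with $\gamma_i\to\gamma$. On $[B^2,\infty)$ the potentials
are Coulombic. By \eqref{sup} and the differential equation, a further
subsequence converges there locally uniformly to a square integrable solution
$(f,k)$ of the Dirac-Coulomb equation with energy one. Such a solution has
$f=(r/\gamma)b^*k$ and
\[
(r\partial_r)^2k+(2\gamma r+\gamma^2-\kappa^2)k=0 .
\]
This is Bessel's equation in $\sqrt{8\gamma r}$. Its nonzero solutions oscillate
with amplitude $r^{-1/4}$, so $k=f=0$. Hence $u_i(B^2)\to0$, and Gronwall's
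inequality gives $u_i(r)\to0$ for every $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strong}]
Write $\Gamma:=\Gamma_\psi$. The excess energy in channel $\kappa$ is
\[
X_\kappa:=\tr_\kappa(h\Gamma)+2|\kappa|t^D_\kappa
=\tr_\kappa\big(|h|P(1-\Gamma)\big)+\tr_\kappa\big(h(\Lambda-P)\Gamma\big)\ge0 .
\]
We have $\one_\varrho\le A_\varrho\min\{V,V^2\}$. So, after enlarging $B$, we may
apply \eqref{SigmaX} with $\varphi=\varphi'-\one_\varrho$ and
$\tilde\varphi=\varphi'$ in the derivation of \eqref{lower}. This adds
$\tr_\high(\one_\varrho\Gamma)$ to the right side of \eqref{lower}. Comparison
with \eqref{upper} gives, for all large $K$,
\begin{equation}\label{excess}
\limsup\Big(\sum\nolimits_\low X_\kappa+\tr_\high(\one_\varrho\Gamma)\Big)
\le A_\varrho/K .
\end{equation}
Since $K$ is arbitrary, $X_\kappa\to0$ for each fixed $\kappa$. Similarly, Lemma
\ref{l:comp} and \eqref{sumhigh} give
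\[
\tr_\high(\one_\varrho P)\le\sum\nolimits_\high2|\kappa|
\big(\Sigma_\infty(F(-\one_\varrho))-\Sigma_\infty(F(0))\big)\le A_\varrho/K .
\]

Let $Q$ be the restriction of $\one_{(-1,1-\eta)}(D)$ to the low channels, and
put $Q':=\Lambda-Q$. The rank of $Q$ is bounded, and
$\tr Q(1-\Gamma)\le\eta^{-1}\sum_\low X_\kappa\to0$. Hence
$\Gamma-Q-Q'\Gamma Q'\to0$ in trace norm.

Split $Q'$ into three parts: the high channels, the spectrum in
$[1-\eta,1+\eta]$ in the low channels, and the spectrum above $1+\eta$ in the
low channels. Their contributions to the Hilbert-Schmidt norm of
$\one_\varrho Q'\Gamma^{1/2}$ are controlled by \eqref{excess}, by Lemma
\ref{l:threshold}, and by $\eta^{-1}\sum_\low X_\kappa$, respectively. Thus
$\limsup\tr(\one_\varrho Q'\Gamma Q'\one_\varrho)$ is as small as we wish, if we
choose first $K$ large and then $\eta$ small. The same holds for
$\tr(\one_\varrho(P-Q)\one_\varrho)$. The theorem follows.
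\end{proof}

\subsection{Proof of Theorem \ref{t:osc} on the oscillation}

Put $t:=-\log R$. Then $\partial_tU=(rU)'$ is nonnegative, is positive near zero,
is supported in $[0,R]$, and is $O(1/R)$. The eigenvalues of $d_\kappa$ in
$(-1,1)$ are simple. By first order perturbation theory and \eqref{sup}, for
fixed $\kappa$,
\begin{equation}\label{flow}
0<-\partial_t\lambda=\int(rU)'|u|^2=O\big((1+t)^2\big).
\end{equation}

We claim that infinitely many eigenvalues of $d_1$ reach $-1$ as $t\to\infty$.
The polar angle $\vartheta$ of a real solution $(f,k)$ of $d_1u=0$ satisfies
\[
\vartheta'=-U-r^{-1}\sin2\vartheta+\cos2\vartheta .
\]
Consider the solution for $U=\gamma/r$ which decays at infinity. Its angle at
$r=R$ tends continuously to infinity as $R\to0$, because $\gamma>1$. The angle at
$r=R$ of the solution regular at the origin is continuous in $R$ and has a limit
as $R\to0$, as one sees in the variable $r/R$. So the two angles agree modulo
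$\pi$, and zero is an eigenvalue, for a sequence $R\to0$. By \eqref{flow} it is a
new eigenvalue each time. By \eqref{count} only boundedly many can stay in
$(-1,0]$. This proves the claim.

By \eqref{tail} and \eqref{sumhigh}, $\gamma^2s$ is approximated, uniformly in
$R$, by
\[
\sum\nolimits_\low2|\kappa|\Big(\sum\nolimits_j(1-\eta-\lambda_{\kappa,j})_+
-t^S_\kappa\Big)
\]
with $K$ large and $\eta$ small. By \eqref{flow} and \eqref{count}, this function
of $t$ increases at a rate $O((1+t)^2)$. It jumps down by $2|\kappa|(2-\eta)$
whenever an eigenvalue of $d_\kappa$ reaches $-1$.

When $Z$ increases by one, $t$ increases by $O(1/Z)$. So the bounded sequence $s$
goes up by at most $o(1)$ in each step, and infinitely often it drops by at least
$4/\gamma^2-o(1)$. Its limit points therefore fill an interval of length at least
$4/\gamma^2$. Now use \eqref{Scott}.\qed

\section{Proof of the relativistic Thomas-Fermi law}

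\subsection{Semiclassical estimates}

In this subsection $\gamma\to\infty$ and $R/\gamma\to0$. We use the variable
$y=x/\gamma$ and put $\hbar:=1/\gamma$. Outside a shrinking ball,
$D=-\ri\hbar\,\bm\alpha\cdot\nabla+\beta-|y|^{-1}$. Its symbol $\bm d(y,p)$ has
the double eigenvalues $\lambda_\pm$, with eigenprojections $\Pi_\pm(p)$.

We use coherent states as in Lieb \cite{L1}. Fix a real, radial, normalized
$G\in C_c^\infty(\rz^3)$ and set
\begin{gather*}
G_\hbar(z):=\hbar^{-3/4}G(z/\sqrt\hbar),\qquad
G_{y,p}(z):=G_\hbar(z-y)\,\mathrm e^{\ri p\cdot z/\hbar},\\
\Op(a):=(2\pi\hbar)^{-3}\iint|G_{y,p}\rangle\langle G_{y,p}|\otimes a(y,p)\,\rd y\,\rd p .
\end{gather*}
The map $\Op$ preserves positivity, and $\Op(1)=1$. For $y$ in a compact subset
of $\rz^3\setminus\{0\}$ and $v\in\cz^4$,
\begin{equation}\label{quasi}
(D-\bm d(y,p))\,G_{y,p}v=\mathrm e^{\ri p\cdot z/\hbar}K_y(z)v .
\end{equation}
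Here the matrix $K_y$ is independent of $p$, has size $O(\hbar^{1/2-3/4})$, and
is supported in $|z-y|=O(\sqrt\hbar)$.

Let $\theta\in C_c^\infty(\rz^3\setminus\{0\})$ and $\lambda\notin\rz$. By
\eqref{quasi} and Plancherel's theorem in $p$,
\[
(D-\lambda)\Op\big(\theta(\bm d-\lambda)^{-1}\big)=\theta+O(\sqrt\hbar)
\]
in operator norm. Since resolvents span a dense subspace of $C_0(\rz)$,
\begin{equation}\label{calculus}
\|f(D)\theta-\Op(\theta f(\bm d))\|\to0,\qquad f\in C_0(\rz).
\end{equation}

The lower bounds use the following construction. Fix $0<\eta\le\frac14$ and put
$\Pi:=\one_{(-1,1-\eta)}(D)$. By \eqref{qhigh} only the channels
$|\kappa|\le A_\eta\gamma$ contribute to $\Pi$, and by \eqref{count}
$\tr\Pi\le A_\eta\gamma^3$.

For $0<\delta\le\frac14$ choose a smooth radial partition of unity
$\theta_0+\theta_1+\theta_2=1$ with $\theta_1\in C_c^\infty(\rz^3\setminus\{0\})$.
We require that $\theta_0$ has a smooth square root and is supported in
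$|y|\le2\delta$, and that $\theta_2$ is supported in $|y|\ge20/\eta$. Lemma
\ref{l:decay} and \eqref{local} give
\begin{equation}\label{ends}
\|\theta_2\Pi\|\to0,\qquad
\tr(\theta_0\Pi\theta_0)\le A_\eta(\delta^{1/3}+\gamma^{-1})\gamma^3 .
\end{equation}

Let $f$ be continuous, equal to $-(1-\eta-\lambda)_+$ for $\lambda\ge-1$, zero
for $\lambda\le-1-\delta'$, and linear in between. We take $\delta'$ so small
that $f(\lambda_-)=0$ on $\supp\theta_1$. Then
\begin{equation}\label{fD}
(h+\eta)\Lambda\ge f(D)\Lambda=\Pi f(D).
\end{equation}

Given a number $N$, we write
$\tilde\rho_\Gamma:=N^{-1}\gamma^3\rho_\Gamma(\gamma\,\cdot)$ for the normalized
density in the variable $y$.

\begin{proposition}\label{p:semi}
Let $\tau_0>0$.

(a) Let $N/\gamma^3\to\tau_0$, $0\le\Gamma\le\Lambda$, and $\tr\Gamma\le N$. For
fixed $\eta$ there are $m\in\cM_{\tau_0}$, vanishing where $\lambda_+\ge1-\eta$,
such that $\rho_m\le\tilde\rho_\Gamma*G_\hbar^2$ and
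\[
N^{-1}\tr(h+\eta)\Gamma\ge\iint(\lambda_+-1+\eta)\,m-o(1).
\]

(b) Let $N/\gamma^3\le\tau_0$, and let $m\in\cM_{\tau_0}$ have compact support in
$\Omega\cap\{y\ne0\}$. Then there are $0\le\Gamma\le\Lambda$ with
\[
\tr\Gamma\le N\iint m,\qquad N^{-1}\tr h\Gamma\to\iint(\lambda_+-1)\,m,\qquad
\limsup\cD[\overline{\tilde\rho_\Gamma}]\le\cD[\rho_m].
\]
The bar denotes the spherical average.

(c) With $\varphi_0(y):=\min\{2,|y|^{-1}\}$ we have
$\Lambda(h+\varphi_0)\Lambda\ge-o(1)$.
\end{proposition}

\begin{proof}
(a) By \eqref{fD}, $\tr(h+\eta)\Gamma\ge\sum_j\re\tr(\theta_jf(D)\Gamma)$, and
$f(D)\Gamma=\Pi f(D)\Gamma$. By \eqref{ends} and the Schwarz inequality, the
terms $j=0$ and $j=2$ are at most $(A_{\eta,\tau_0}\delta^{1/6}+o(1))N$ in
modulus. By \eqref{calculus} the term $j=1$ equals
$N\iint\theta_1f(\lambda_+)m'+o(N)$, where
\[
m'(y,p):=(2\pi\hbar)^{-3}N^{-1}
\tr\big((|G_{y,p}\rangle\langle G_{y,p}|\otimes\Pi_+(p))\,\Gamma\big).
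\]
We have $0\le m'\le2(2\pi)^{-3}\gamma^3/N$ and
$\rho_{m'}\le\tilde\rho_\Gamma*G_\hbar^2$. Put
\[
m:=\min\{1,N/(\tau_0\gamma^3)\}\,\theta_1m'\one_{\{-1<\lambda_+<1-\eta\}}.
\]
The omitted set $\{y\in\supp\theta_1,\ -1-\delta'<\lambda_+\le-1\}$ has volume
tending to zero with $\delta'$. Letting $\delta'$ and then $\delta$ tend to zero
sufficiently slowly proves (a).

(b) Choose $\chi\in C_c^\infty((-1,\infty))$ with $0\le\chi\le1$ and $\chi=1$ on
$\lambda_+(\supp m)$. Put
\[
\Gamma:=\chi(D)\Op\big(\tfrac12(2\pi\hbar)^3N\,m\,\Pi_+\big)\chi(D).
\]
Then $0\le\Gamma\le\Lambda$ and $\tr\Gamma\le N\iint m$. This operator is a
superposition of the vectors $u=\chi(D)G_{y,p}v$ with unit spinors
$v=\Pi_+v$. By \eqref{quasi}, both $u-G_{y,p}v$ and $(D-\lambda_+)u$ are
$O(\sqrt\hbar)$ in norm. This gives the convergence of the energy, and also
$\tilde\rho_\Gamma\to\rho_m$ in $L^1$.

Let $M(r):=\int_{|y|<r}\tilde\rho_\Gamma$, and choose $\delta>0$ with
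$|y|>3\delta$ on $\supp m$. By \eqref{Newton} it remains to show that
$\int_0^\delta M(r)^2r^{-2}\rd r\to0$.

Outside the nucleus, $\mathrm e^{\ri tD}$ propagates with speed at most $\hbar$.
Since $\hat\chi$ decays rapidly, $M(\delta)=O(\hbar^\infty)$. On the other hand
$M(r)=O(\gamma^3r^{3/4})$ for all $r$. This follows from \eqref{sup} in the
channels $|\kappa|\le16\gamma$, and from \eqref{Hardy} and \eqref{Tu} in the
others. A weighted geometric mean of the two bounds gives
$M(r)=O(\hbar^\infty)\,r^{2/3}$ for $r\le\delta$, which suffices.

(c) Take $\delta=\frac14$. By \eqref{fD}, as forms on $\gH$,
\[
h+\eta+\varphi_0\ge\sum\nolimits_j\re\,\theta_j(f(D)+\varphi_0).
\]
Each term is at least $-o(1)$. For $j=2$ this is \eqref{ends}. For $j=0$ use that
$\varphi_0=2\ge-f$ on $\supp\theta_0$, and that
$\|[f(D),\sqrt{\theta_0}]\|\to0$; the latter is clear for resolvents and extends
to $C_0(\rz)$. For $j=1$ use \eqref{calculus}, $f(\lambda_-)=0$, and
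$f(\lambda_+)\ge-\varphi_0$. As $\eta$ is arbitrary, (c) follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:TF}}

Clearly $e$ is negative and nondecreasing on $(0,\infty)$. Replacing $m$ by
$(\tau/\tau')m$ gives $e(\tau')\le(\tau/\tau')e(\tau)$ for $\tau'>\tau$, so $e$
is continuous there.

Note that $\varphi_0=\rho^0*|\cdot|^{-1}$ and $\cD[\rho^0]=1$. On $\Omega$ we
have $\lambda_+-1\ge-\varphi_0$, so $\cF\ge-1$. The uniform probability density
on $\{\frac12+\delta<|y|<\frac12+2\delta,\ |p|<\delta\}$ has energy $-1+O(\delta)$
and is admissible for small $\tau$. Hence $e(\tau)\to-1$ as $\tau\to0$.

For the remaining claims we may assume $\tau\to\tau_0\in[0,\infty]$. If
$\tau_0<\infty$, then $\gamma\to\infty$. We take $N=Z$ in Proposition
\ref{p:semi} and note that $\alpha\cD[\rho_\Gamma]=Z\cD[\tilde\rho_\Gamma]$.

\emph{Upper bound for $\tau_0<\infty$.} By continuity of $e$ and truncation, we
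find $\tau'>\tau_0$ and $m\in\cM_{\tau'}$ as in Proposition \ref{p:semi}(b) with
$\cF(m)$ arbitrarily close to $e(\tau_0)$. Then \eqref{VP} gives
$\limsup Z^{-1}\inf\cE\le e(\tau_0)$.

\emph{Lower bound for $\tau_0<\infty$.} Write
$\tilde\rho:=\tilde\rho_{\Gamma_\psi}$ and $\rho':=\tilde\rho*G_\hbar^2$. Apply
\eqref{Onsager} in the variable $y$, with the smearing measure
$G_\hbar^2*\chi_l$ for a fixed $l>0$ and with $\sigma=Z\rho'*\chi_l$. This gives
\begin{equation}\label{smeared}
Z^{-1}\cE[\psi]\ge Z^{-1}\tr h\Gamma_\psi+\cD[\rho'*\chi_l]-(2lZ)^{-1}.
\end{equation}

Let $\tau_0=0$. Since $\varphi_0$ is Lipschitz, Proposition \ref{p:semi}(c) and
\eqref{smeared} yield
\[
Z^{-1}\cE[\psi]\ge-1+\cD[\rho'*\chi_l-\rho^0]-Al-o(1).
\]
Letting $l\to0$ proves the claims on both the energy and the density.

Let $0<\tau_0<\infty$, and take $m$ from Proposition \ref{p:semi}(a). It lives on
$\{-1<\lambda_+<1-\eta\}$, so
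$\rho_m\le A_{\eta,\tau_0}|y|^{-2}\one_{\{|y|<1/\eta\}}$. Thus $\rho_m$ is bounded
in $L^{4/3}$, and Young's inequality gives
$\cD[\rho_m*\chi_l]\ge\cD[\rho_m]-A_{\eta,\tau_0}\sqrt l$. Since
$\rho'-\rho_m\ge0$, \eqref{smeared} and \eqref{convex} imply
\[
Z^{-1}\cE[\psi]\ge e(\tau_0)+\cD[\rho_m-\rho^{\tau_0}]
+\cD[(\rho'-\rho_m)*\chi_l]-\eta-A_{\eta,\tau_0}\sqrt l-o(1).
\]
Letting $l\to0$ and then $\eta\to0$ again proves both claims.

\emph{The case $\tau_0=\infty$.} By \eqref{Scott} and $|s|\le A\gamma$, the
energy is asymptotic to $\eTF Z^{7/3}=Zc^2\eTF\tau^{-2/3}$. It remains to show
that $\tau^{2/3}e(\tau)\to\eTF$. Given $\tau_k\to\infty$, consider point nuclei
with $c^3/Z^2=\tau_k$. By the previous case we can choose $Z_k\ge k$ such that
$E/(Zc^2e(\tau_k))$ is within $1/k$ of one. Applying \eqref{Scott} along this
sequence gives the claim.\qed

\subsection{The Scott coefficient at large coupling}\label{s:constant}

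We now prove the last sentence of Theorem \ref{t:Scott}. Put
$J_X(\eta):=\gamma^{-3}\tr(h_X+\eta)_-$. In a high channel
$\tr(F+\eta)_-=\sup_n(\Sigma_n(F)-n\eta)$, and likewise for $S$, so Lemma
\ref{l:comp} applies. In the low channels we use \eqref{tail} and Balmer's
formula. This gives
\[
\big|s/\gamma-J_D(\eta)+J_S(\eta)\big|\le A\big(K^{-1}+K^3\sqrt\eta\big).
\]
Apply Proposition \ref{p:semi}(a) and (b) with $N=\tau_0\gamma^3$, where $\tau_0$
is so large that the constraints on the particle number play no role. We obtain
\[
J_D(\eta)\to I_D(\eta):=\frac2{(2\pi)^3}\iint_\Omega(1-\eta-\lambda_+)_+ .
\]
A Riemann sum gives $J_S(\eta)\to I_S(\eta):=\frac23(2\eta)^{-1/2}$. In the
variables $x=\sqrt{1+p^2}-1$ and $t=1-\lambda_+$,
\[
I_D(\eta)-I_S(\eta)=\frac4\pi\int_0^\infty\bigg[(1+x)\sqrt{x(x+2)}
\int_\eta^2\frac{t-\eta}{(x+t)^4}\,\rd t-\frac{\sqrt{2x}}{6(x+\eta)^2}\bigg]\rd x .
\]
The bracket is bounded by $A\min\{x^{-1/2},x^{-3/2}\}$, uniformly in $\eta$. For
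$\eta=0$ the inner integral equals $(12x+8)/(6x^2(x+2)^3)$. So, with $x=2z$, the
limit as $\eta\to0$ is
\[
\frac2{3\pi}\int_0^\infty\bigg[\frac{1+5z+6z^2}{(1+z)^{5/2}}-1\bigg]\frac{\rd z}{z^{3/2}}
=\frac2{3\pi}\Big(-\frac{16}3+5\cdot\frac43+6\cdot\frac23\Big)=\frac{32}{9\pi},
\]
by Euler's beta integral.\qed

\appendix

\section{Partial waves}\label{a:waves}

We recall the standard decomposition; see Thaller \cite[Section 4.6]{Th}.
Expansion in spherical spinors identifies $L^2(\rz^3:\cz^4)$ with
$\bigoplus_{\kappa\ne0}L^2(\rz_+:\cz^2)\otimes\cz^{2|\kappa|}$. Radial functions
act by multiplication, and $D$ acts as $\bigoplus_\kappa d_\kappa\otimes\one$ with
\[
d_\kappa=\begin{pmatrix}1-U&-\frac{\rd}{\rd r}-\frac\kappa r\\[2pt]
\frac{\rd}{\rd r}-\frac\kappa r&-1-U\end{pmatrix}.
\]
The operator $T$ is self-adjoint on $H^1_0(\rz_+:\cz^2)$, and
\[
b^*b=-\frac{\rd^2}{\rd r^2}+\frac{\kappa(\kappa-1)}{r^2},\qquad
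bb^*=-\frac{\rd^2}{\rd r^2}+\frac{\kappa(\kappa+1)}{r^2}.
\]
Both are at least $(|\kappa|-\frac12)^2r^{-2}$, which implies \eqref{Hardy}.

Likewise $L^2(\rz^3:\cz^2)=\bigoplus_{\kappa\ne0}L^2(\rz_+)\otimes\cz^{2|\kappa|}$.
There $\bm p^2$ acts as $b^*b$, with orbital angular momentum
$\ell_\kappa=\kappa-1$ for $\kappa>0$ and $\ell_\kappa=|\kappa|$ for $\kappa<0$.

\section{Tools from many-body theory}

Let $\rho\ge0$, let $\bar\rho$ be its spherical average, and put
$M(r):=\int_{|x|<r}\rho$. Newton's theorem and convexity give
\begin{equation}\label{Newton}
\cD[\bar\rho]=\frac12\int_0^\infty\frac{M(r)^2}{r^2}\,\rd r\le\cD[\rho].
\end{equation}

Let $\chi$ be a rotation invariant probability measure. Newton's theorem and
$\cD[\sum_j\chi(\cdot-x_j)-\sigma]\ge0$ give the inequality of Onsager \cite{On},
\begin{equation}\label{Onsager}
\sum_{i<j}\frac1{|x_i-x_j|}\ge\sum_{j=1}^Z(\sigma*\chi*|\cdot|^{-1})(x_j)
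-\cD[\sigma]-Z\cD[\chi].
\end{equation}
For the uniform measure on a sphere of radius $l$ one has
$\cD[\chi_l]=(2l)^{-1}$. Further smearing can only decrease this value.

Finally, let $\Gamma$ be an operator on the one-particle space of model
$X\in\{D,S\}$ with $0\le\Gamma\le1$ and $\tr\Gamma\le Z$. Then
\begin{equation}\label{VP}
E_X\le\tr h_X\Gamma+\alpha\cD[\bar\rho_\Gamma].
\end{equation}
For $\tr\Gamma=Z$, and with $\rho_\Gamma$ in place of $\bar\rho_\Gamma$, this is
the variational principle of Lieb \cite{L2} with the exchange term dropped. Its
trial state is built from the eigenvectors of $\Gamma$, so it respects the
projection $\Lambda$.

To reduce to that case, average $\Gamma$ over rotations and parity. It then has
the form $\bigoplus_\kappa\Gamma_\kappa\otimes\one$ and the density
$\bar\rho_\Gamma$. By truncation we may assume that it has finite rank. Distribute
the missing charge evenly over the lowest level of an empty channel $\kappa$. Its
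one-particle energy is negative. By Lemma \ref{l:comp} its eigenfunction obeys
$(u,Vu)\le\Sigma_1(F(-V))\to0$ as $\kappa\to\infty$, and similarly for $X=S$. So
the added repulsion tends to zero.

\end{document}
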